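\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Safe Choices from a Menu: Risk Aversion with Many Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An action is \emph{safe} in a menu if every belief that makes it optimal still does so once the decision-maker is more risk averse. Pease and Whitmeyer characterize this property for menus of two actions. We characterize it for all menus, and show that a menu of $m$ actions can be tested $m$ states at a time, but in general no fewer. The simplicity of the two-action answer does not extend: any polynomial inequality with integer coefficients describes the utilities at which some action is safe, and deciding safety is complete for the universal theory of the reals. Tractability returns when there are few states or few actions, and when the menu is convex and utility is concave. We give applications to contingent plans and portfolio choice.
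\end{abstract}

\noindent\textbf{\textit{Keywords:}} Risk Aversion; Menus; Stochastic Dominance; Computational Complexity\\
\textbf{\textit{JEL Classifications:}} C61; D81

\section{Introduction}

\textit{Choices} under uncertainty reflect both beliefs and attitudes toward risk, and an analyst seldom observes either. She may still want to know whether a choice would survive if the decision-maker (DM) became more risk averse. An answer that holds for every belief and every initial utility can be read off the payoffs alone.

\citet{pw} give such an answer for a choice between two actions. They call $a$ \emph{safer} than $b$ if any belief at which $a$ is preferred to $b$ keeps that property after any concave transformation of utility. Their main theorem reduces this relation to two payoff inequalities for each pair of states, and equates it with belief-free forms of single-crossing and second-order stochastic dominance.

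Most decision problems offer more than two actions, and then the natural object is the set of beliefs at which $a$ is \emph{optimal}. We call $a$ \emph{safe in the menu} if this set always expands with risk aversion. Being safer than each rival is sufficient, but it is not necessary. The beliefs at which the DM would switch from $a$ to $b$ may all be beliefs at which she would never have chosen $a$, because some third action was better.

This paper characterizes safety in menus. Theorem \ref{thm:main} treats finite menus and extends each part of the two-action theorem. Its first condition is statewise: the gain from switching to a rival, with payoffs capped at any threshold, must be bounded by a nonnegative combination of the uncapped gains from the available switches. There is a parallel condition on distribution functions. A third condition says that a safe action is less risky than any action with which it ties for first place. A fourth depends only on the ranks of payoffs, and involves at most $m$ states when there are $m$ actions. Proposition \ref{prop:infinite} covers infinite menus.

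One would like more: a short list of payoff comparisons, as in the two-action case. We show that this is too much to ask. With two actions, safety at one utility implies safety at all. In a menu, the utilities at which an action is safe can be described by an arbitrary integer polynomial inequality (Theorem \ref{thm:universal}). As a result, deciding safety is exactly as hard as deciding whether a system of polynomial equations has no real solution (Theorem \ref{thm:complexity}). Unless $\mathrm{P}=\mathrm{NP}$, no characterization can be checked in polynomial time.

The difficulty requires both many states and many actions: if either number is bounded, our rank condition is a polynomial-time test. With two states and no dominated actions, the pairwise test is exact. For convex menus and smooth concave utilities, safety is once again independent of the initial utility. There, an action is safe exactly when the beliefs that support it continue to do so after conditioning on its low payoffs.

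\medskip

\noindent\textbf{Applications:} We consider two settings in which the menu matters. A contingent plan is safe if and only if it prescribes a safe action after every signal, although such a plan may fail the pairwise test. A portfolio in an arbitrage-free market is safe if and only if every available trade can be made contingent on the portfolio's value.

\subsection{Related Work}

Our starting point is Theorem 3.1 of \citet{pw}, whose pairwise characterization is also the basis of the auction analysis in \citet{pwauctions}. \citet{pwattractive} and \citet{w25} study belief-free comparative statics in which the payoffs change, whereas here the payoffs are fixed and risk aversion changes. We know of no earlier characterization of safety for menus with more than two actions.

For two given lotteries, the role of single-crossing in preserving a preference goes back to \citet{kn}, \citet{hammond}, and \citet{jewitt}. \citet{qs} determine when single-crossing survives averaging, and \citet{cswa} connect their condition to comparative risk aversion. The comparison of risk that appears in our condition on ties is that of \citet{rs}, applied to utils as in \citet{ds}.

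\citet{bcmm} and \citet{weinstein} show that an action that is optimal at some belief remains optimal at \emph{some} belief after risk aversion rises; \citet{cswb} identify all payoff transformations with this kind of property. We ask when the \emph{same} belief always works. Our rank condition is in the spirit of \citet{borgers}, and its proof borrows the idea, common to this literature, of offsetting added concavity by a change of belief. Our linear conditions come from standard duality, as in \citet{pearce}, and our treatment of convex menus uses supporting prices, as in \citet{dr}.

Finally, nonnegativity of polynomials is a known complete problem for the universal theory of the reals; see \citet{scm}. To obtain a version with small coefficients we combine results of \citet{aam} and \citet{jpt} with a repeated-squaring device like that of \citet[Lemma 2.7]{ss}. The new step is the encoding of polynomials in menus.

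\section{Model}

The state space $\Theta$ is compact and metrizable, and a \emph{belief} is a Borel probability measure on it. An \emph{action} is a continuous map $\theta\mapsto a_\theta\in\R$, and a \emph{menu} $A$ is a set of at least two actions. We fix $a\in A$ and call the other members its \emph{rivals}. A \emph{utility} is a continuous, strictly increasing $u\colon\R\to\R$. Write
\[
P_A(u):=\{\mu\colon \E_\mu u(a_\theta)\ge \E_\mu u(c_\theta)\text{ for all }c\in A\}
\]
for the set of beliefs at which $a$ is optimal. One action may dominate another unless we say otherwise.

\begin{definition}
Action $a$ is \emph{safe in $A$ at $u$} if $P_A(u)\subseteq P_A(\phi\circ u)$ for every strictly increasing, concave $\phi\colon\R\to\R$. It is \emph{safe in $A$} if it is safe in $A$ at every utility.
\end{definition}

Thus $a$ is \emph{safer than} $b$, in the sense of \citet{pw}, when it is safe in $\{a,b\}$. Their principal result is that this holds if and only if
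\begin{equation}\label{eq:pair}
a_\theta>b_\theta\ \text{ and }\ a_{\theta'}<b_{\theta'}\qquad\Longrightarrow\qquad b_{\theta'}\ge a_\theta\ \text{ and }\ a_{\theta'}\ge b_\theta .
\end{equation}
We call \eqref{eq:pair} the \emph{pairwise test}.

\subsection{Reversals}

Let $y\wedge t:=\min\{y,t\}$. Given $u$, a rival $c$, and a threshold $t\in\R$, define the \emph{gain} and the \emph{capped gain} from switching to $c$ by
\[
g_c(\theta):=u(c_\theta)-u(a_\theta),\qquad g_c^t(\theta):=u(c_\theta\wedge t)-u(a_\theta\wedge t).
\]
A \emph{reversal} is a tuple $(u,\mu,b,t)$ with $\mu\in P_A(u)$ and $\E_\mu g_b^t>0$. The following reduction is standard.

\begin{lemma}\label{lem:reversal}
Action $a$ is safe in $A$ at $u$ if and only if there is no reversal with utility $u$.
\end{lemma}
\begin{proof}
Let $\mu\in P_A(u)$. If $a$ is safe at $u$, the transformation $\phi(y)=y\wedge u(t)+\varepsilon y$ gives $\E_\mu g_b^t+\varepsilon\E_\mu g_b\le0$, and we let $\varepsilon\downarrow0$. Conversely, let $I$ be a compact interval containing the payoffs of $a$ and $b$. On $u(I)$, an increasing concave $\phi$ is a uniform limit of its piecewise-linear interpolants. Each of these is a constant plus a nonnegative combination of functions $y\wedge u(t)$ with $t\in I$. So if $\E_\mu g_b^t\le0$ for all $t$, then $\E_\mu\phi(u(b_\theta))\le\E_\mu\phi(u(a_\theta))$.
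\end{proof}

Suppose $\mu$ has finite support $S$, and let $Z$ be the set of payoffs of $a$ and $b$ on $S$. Then $\E_\mu g_b^t$ is affine in $u(t)$ between consecutive points of $Z$, and is constant above $\max Z$ and below $\min Z$. In a reversal with such a belief we may therefore take $t\in Z$.

\section{Main Result}

Let $X_c^\mu$ be the random payoff of $c$ under $\mu$, let $F_c^\mu$ be its cdf, and put $D_c^\mu:=F_c^\mu-F_a^\mu$. Recall that $Y$ is a \emph{mean-preserving spread} of $X$ if $\E\chi(X)\ge\E\chi(Y)$ for all concave $\chi\colon\R\to\R$.

For a rival $b$ and a finite set of states $S$, let $Z$ be as above, and for $y\ge\min Z$ let $\lfloor y\rfloor$ be the largest point of $Z$ not exceeding $y$. Call a rival \emph{relevant} if it differs from $a$ somewhere on $S$ and pays at least $\min Z$ everywhere on $S$. We say that $(b,S)$ \emph{exposes} $a$ if there are positive numbers $(\mu_\theta)_{\theta\in S}$, a strictly increasing $v\colon Z\to\R$, and $t\in Z$ such that
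\begin{equation}\label{eq:expose}
\begin{aligned}
&\sum_{\theta\in S}\mu_\theta\bigl[v(b_\theta\wedge t)-v(a_\theta\wedge t)\bigr]>0,\quad\text{and}\\
&\sum_{\theta\in S}\mu_\theta\bigl[v(\lfloor c_\theta\rfloor)-v(a_\theta)\bigr]<0\quad\text{for every relevant }c .
\end{aligned}
\end{equation}
This depends only on how payoffs on $S$ rank against the at most $2|S|$ points of $Z$.

\begin{theorem}\label{thm:main}
Let $A$ have $m<\infty$ actions. The following are equivalent.
\begin{enumerate}
\item\label{p1} Action $a$ is safe in $A$.
\item\label{p2} For every utility $u$, rival $b$, threshold $t$, and set $S$ of at most $m$ states, there are weights $\lambda_c\ge0$ such that
\begin{equation}\label{eq:cover}
g_b^t(\theta)\le\sum_{c\ne a}\lambda_c\,g_c(\theta)\qquad\text{for all }\theta\in S .
\end{equation}
\item\label{p3} For every finitely supported $\mu$ at which $a$ is optimal for some utility, every rival $b$, and every $t$, there are weights $\lambda_c\ge0$ such that
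\[
D_b^\mu(y)\,\one\{y<t\}\ge\sum_{c\ne a}\lambda_c\,D_c^\mu(y)\qquad\text{for all }y\in\R .
\]
\item\label{p4} Whenever $a$ and a rival $b$ are both optimal under a utility $u$ and a belief $\mu$, $u(X_b^\mu)$ is a mean-preserving spread of $u(X_a^\mu)$.
\item\label{p5} No pair $(b,S)$ with $|S|\le m$ exposes $a$.
\end{enumerate}
Moreover, $a$ is safe in $A$ at a given $u$ if and only if Property \ref{p2} holds for that $u$. When $\Theta$ is finite, one may use $S=\Theta$ in Property \ref{p2} instead.
\end{theorem}
\begin{proof}
Take a reversal $(u,\mu,b,t)$. The map $\theta\mapsto\bigl((g_c(\theta))_{c\ne a},g_b^t(\theta)\bigr)\in\R^m$ is continuous, so its mean under $\mu$ lies in the convex hull of its compact range. By Carath\'eodory's theorem for cones, the mean is a nonnegative combination of at most $m$ points of the range. The coefficients are not all zero, since the last coordinate of the mean is positive. Normalizing them gives a reversal with the same $u$, $b$, and $t$ whose belief is supported on at most $m$ states.

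For any finite $S$, Farkas' lemma says that weights satisfying \eqref{eq:cover} exist if and only if no belief supported in $S$ has $\E_\mu g_c\le0$ for all rivals $c$ and $\E_\mu g_b^t>0$. With Lemma \ref{lem:reversal}, this proves \ref{p1} $\Longleftrightarrow$ \ref{p2} and the last two claims. The other equivalences are proved in Appendix \ref{a:main}.
\end{proof}

Property \ref{p2} eliminates the belief, and Property \ref{p3} eliminates the utility. Property \ref{p4} says that only the beliefs at which $a$ is about to lose first place need to be inspected. Property \ref{p5} is the ordinal form of the result.

\begin{remark}\label{rem:sharp}
The number $m$ cannot be lowered. Let $\Theta=\{0,\dots,m-1\}$, and let $a$ pay $2$ in state $m-1$ and $0$ elsewhere. For $i=1,\dots,m-1$, let $c^i$ pay $1$ more than $a$ in state $0$, $1$ less in state $i$, and the same elsewhere. With linear utility and the uniform belief all actions tie, and $b=c^{m-1}$ and $t=1$ give a reversal. Now suppose $a$ is optimal at a belief without full support. If it ignores a state $i\ge1$, the comparison with $c^i$ forces it to ignore state $0$ too. So it ignores state $0$ in every case. Then $a$ is best in every state of the support, and there is no reversal.
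\end{remark}

\subsection{Intuition}\label{ss:intuition}

We first recover the two-action theorem. Let $A=\{a,b\}$. If $b$ is nowhere better than $a$ on $S$, the weight $0$ satisfies \eqref{eq:cover}, and if it is nowhere worse, the weight $1$ does. This leaves $S=\{\theta,\theta'\}$ with $a_\theta>b_\theta$ and $a_{\theta'}<b_{\theta'}$, where \eqref{eq:cover} reads
\begin{equation}\label{eq:shares}
\frac{g_b^t(\theta')}{g_b(\theta')}\le\lambda_b\le\frac{g_b^t(\theta)}{g_b(\theta)} .
\end{equation}
As functions of $u(t)$, the two ratios are the cdfs of the uniform distributions on $[u(a_{\theta'}),u(b_{\theta'})]$ and $[u(b_\theta),u(a_\theta)]$. The first cdf lies below the second exactly when both endpoints of the first interval are weakly higher. This is \eqref{eq:pair}, whatever $u$ may be. If \eqref{eq:pair} fails, the left ratio exceeds the right for some $t$, and then $\E_\mu g_b^t>0$ at the belief on $\{\theta,\theta'\}$ that makes the DM indifferent. Similarly, Property \ref{p3} reduces to single-crossing: if $D_b^\mu(y)<0<D_b^\mu(y')$ with $y<y'$, then taking $t=y'$ would require both $\lambda_b\ge1$ and $\lambda_b=0$.

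Two things change when there is a third action. Both appear with three states:
\[
\text{(I)}\quad
\begin{array}{c|rrr}
a&0&0&2\\ b&-1&2&1\\ c&-1&1&2
\end{array}
\qquad\qquad
\text{(II)}\quad
\begin{array}{c|rrr}
a&0&0&2\\ b&-1&1&1\\ c&-2&2&2
\end{array}
\]
In each menu no action dominates another, $a$ is safer than $c$, and $a$ is not safer than $b$.

First, \emph{one rival can shield $a$ from another}. In (I), $g_b^t=g_c^t$ for $t\le1$, $g_b^t=g_b$ for $t\ge2$, and in between $g_b^t$ is a convex combination of $g_b^1$ and $g_b^2$. So there is no reversal, and $a$ is safe. A DM who has turned down $c$ has already turned down the part of $b$ that risk aversion could make attractive.

Second, \emph{the initial utility matters}. In (II), set $u(0)=0$. We have $g_b^t\le0$ for $t\le0$, and $g_b^t\le g_b^1=(u(-1),u(1),0)$ for $t\ge0$, so only $t=1$ needs checking. The third state forces $\lambda_b=0$ in \eqref{eq:cover}, and the other two require
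\[
\frac{u(1)}{u(2)}\le\lambda_c\le\frac{u(-1)}{u(-2)} .
\]
Hence $a$ is safe at linear utility and at no strictly concave utility.

\subsection{Universality and Complexity}

The dependence on $u$ in (II) can be made as intricate as we please. For $j=1,\dots,n$, let
\[
x_j(u):=\frac{u(0)-u(1-2j)}{u(0)-u(-2j)}
\]
be the ratio of the disutilities of losing $2j-1$ and losing $2j$. As $u$ varies, $x(u)=(x_1(u),\dots,x_n(u))$ takes every value in $(0,1)^n$.

\begin{theorem}\label{thm:universal}
For every $p\in\mathbb{Z}[x_1,\dots,x_n]$ there are a finite state space, a finite menu $A$ with integer payoffs, and $a\in A$ such that, for every utility $u$,
\[
a\text{ is safe in }A\text{ at }u\qquad\Longleftrightarrow\qquad p(x(u))\ge0 .
\]
No action in $A$ weakly dominates another, and $a$ is safer than all rivals but one. The menu can be built in time polynomial in $n$, the degree of $p$, and the sum of the absolute values of its coefficients.
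\end{theorem}
\begin{proof}
See Appendix \ref{a:universal}.
\end{proof}

In the construction, all rivals but one are bets that gain in one state and lose in another. The weights in \eqref{eq:cover} become a flow from the losing states to the gaining states, and a path of bets multiplies the flow by a monomial in $x(u)$. Positive terms of $p$ create surpluses, negative terms create deficits, and $a$ is safe when the surpluses cover the deficits.

The class $\exists\R$ consists of the problems that reduce in polynomial time to the solvability over $\R$ of a system of integer polynomial equations and inequalities. The class $\forall\R$ consists of their complements. They contain NP and coNP, respectively.

\begin{theorem}\label{thm:complexity}
Let $\Theta$ and $A$ be finite, and let the payoffs be given as a table of rational numbers.
\begin{enumerate}
\item\label{c1} Deciding whether $a$ is safe in $A$ is $\forall\R$-complete. So is deciding whether $a$ is safe in $A$ at every concave utility. Both statements hold even if no action weakly dominates another and $a$ is safer than all rivals but one.
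\item\label{c2} For each fixed $k$, safety is decidable in polynomial time when $\min\{|A|,|\Theta|\}\le k$.
\item\label{c3} Safety at a given $u$, specified by rational values at the payoffs, is decidable in polynomial time.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix \ref{a:complexity}.
\end{proof}

Part \ref{c1} rules out an efficiently checkable analog of \eqref{eq:pair} unless $\mathrm{P}=\mathrm{NP}$. Unless $\mathrm{NP}=\exists\R$, it also rules out short, efficiently verifiable certificates that an action is \emph{not} safe, such as the offending pair of states in the two-action case.

\section{Further Results}

\subsection{Two States}

Menu (I) shows that the pairwise test is too demanding with three states and three actions. No smaller example without dominance exists.

\begin{proposition}\label{prop:two}
Suppose $|\Theta|=2$, $A$ is finite, and no action weakly dominates another. Then $a$ is safe in $A$ if and only if it is safer than every rival.
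\end{proposition}
\begin{proof}
Sufficiency is immediate. For necessity, label the states so that $a_0\le a_1$. A rival with $c_0<a_0$ has $c_1>a_1$ and passes the pairwise test. Any other rival has $c_0>a_0$ and $c_1<a_1$, and passes if and only if $c_0\ge a_1$ and $c_1\le a_0$. Suppose some rival fails. Among rivals of the second kind, let $b$ pay the least in state $0$, and hence the most in state $1$. Then $b$ fails too, and every action $c\notin\{a,b\}$ has $c_0<a_0$ or $c_1<b_1$.

Let $u(y)=-e^{-Ky}$, and weight states $0$ and $1$ in proportion to $u(a_1)-u(b_1)$ and $u(b_0)-u(a_0)$, so that $a$ and $b$ tie. As $K\to\infty$, the expected utility of $c\in A$ is, up to a positive factor common to all actions,
\[
-(1+o(1))\bigl(e^{K(a_0-c_0)}+e^{K(b_1-c_1)}\bigr).
\]
This tends to $-1$ for $a$ and $b$, and to $-\infty$ for the rest. So $a$ is optimal for large $K$, and the discussion of \eqref{eq:shares} supplies a reversal.
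\end{proof}

\subsection{Infinite Menus}

The statewise condition holds, up to an arbitrarily small error, in any menu.

\begin{proposition}\label{prop:infinite}
For any menu $A$, action $a$ is safe in $A$ at $u$ if and only if, for every rival $b$, every $t$, and every $\varepsilon>0$, there are weights $\lambda_c\ge0$, all but finitely many of them zero, such that $g_b^t\le\varepsilon+\sum_{c\ne a}\lambda_cg_c$ on $\Theta$.
\end{proposition}
\begin{proof}
Integrating the inequality rules out reversals. Conversely, suppose it cannot be met for some $b$, $t$, and $\varepsilon$. Then $g_b^t$ lies outside the uniform closure of the convex cone $K$ of continuous functions bounded above by a finite nonnegative combination of gains. The Hahn--Banach and Riesz theorems give a signed measure $\mu$ with $\int g_b^t\,d\mu>0\ge\int f\,d\mu$ for all $f\in K$. As $K$ contains every nonpositive continuous function, $\mu$ is nonnegative. Normalizing it gives a reversal.
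\end{proof}

\subsection{Convex Menus}

When positions are divisible and the DM is risk averse from the start, the initial utility drops out again. Say that a belief $\pi$ \emph{supports} $a$ if $\E_\pi a_\theta\ge\E_\pi c_\theta$ for all $c\in A$.

\begin{proposition}\label{prop:convex}
Let $A$ be convex and let $u$ be concave and differentiable. Then $a$ is safe in $A$ at $u$ if and only if, whenever $\pi$ supports $a$ and $\pi(a_\theta\le t)>0$, the conditional belief $\pi(\,\cdot\mid a_\theta\le t)$ also supports $a$.
\end{proposition}
\begin{proof}
For a concave, differentiable utility $w$, the derivative $w'$ is continuous and positive. Since $A$ is convex, $\mu\in P_A(w)$ if and only if $\E_\mu[w'(a_\theta)(c_\theta-a_\theta)]\le0$ for all $c\in A$. So reweighting by $u'(a_\theta)$ and normalizing is a bijection $\mu\mapsto\pi$ from $P_A(u)$ to the beliefs that support $a$. The stated condition says that, for all such $\pi$, all $t$, and all $c\in A$,
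\begin{equation}\label{eq:tail}
\E_\pi\bigl[\one\{a_\theta\le t\}(c_\theta-a_\theta)\bigr]\le0 .
\end{equation}
If $a$ is safe at $u$, take $\phi_k$ with $\phi_k'(y)=\min\{1,e^{-k(y-u(t))}\}$. The first-order condition for $\phi_k\circ u$ gives $\E_\pi[\phi_k'(u(a_\theta))(c_\theta-a_\theta)]\le0$, and \eqref{eq:tail} follows by dominated convergence. Conversely, concavity of $y\mapsto u(y\wedge t)$ gives $g_c^t(\theta)\le u'(a_\theta)\one\{a_\theta\le t\}(c_\theta-a_\theta)$. So \eqref{eq:tail} rules out reversals.
\end{proof}

\section{Applications}

Both applications take $\Theta$ to be finite.

\subsection{Contingent Plans}

Suppose the DM learns which cell of a partition $\Theta_1,\dots,\Theta_k$ contains the state, and then chooses from a menu $A_i$ of actions on $\Theta_i$. Her plans form the menu $A_1\times\dots\times A_k$. A plan is optimal exactly when it is conditionally optimal on each cell of positive probability. Therefore,

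\begin{corollary}
A plan $(a^1,\dots,a^k)$ is safe at $u$ if and only if each $a^i$ is safe in $A_i$ at $u$.
\end{corollary}

The pairwise test misses this. Let the DM learn whether her wealth is $0$ or $2$, and then decide whether to take a bet that loses or wins $1$. Never betting pays $a=(0,0,2,2)$ and is safe among the four plans. Always betting pays $b=(-1,1,1,3)$, and the second and third states violate \eqref{eq:pair}.

\subsection{Portfolios}

An investor has an endowment $e\in\R^\Theta$ and may add any trade from a linear space $L\ne\{0\}$ of net payoffs, so $A=e+L$. Assume there is no arbitrage, in the form that some full-support belief gives every trade mean zero.

\begin{corollary}
Let $u$ be concave and differentiable. A portfolio $a\in A$ is safe at $u$ if and only if $d\cdot\one\{a\le t\}\in L$ for every $d\in L$ and every $t$.
\end{corollary}
\begin{proof}
The beliefs that support $a$ are those in $L^\perp$. They span $L^\perp$, because one of them has full support. So \eqref{eq:tail} says that $d\cdot\one\{a\le t\}$ lies in $(L^\perp)^\perp=L$.
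\end{proof}

For example, if $L$ is spanned by one asset whose net payoff is never zero, only a riskless portfolio can be safe.

\section{Discussion}

The two-action theorem of \citet{pw} has two attractions: it is an exact characterization, and it is easy to check. The first extends to every menu. The second extends to problems with few states or few actions, and the independence from the initial utility extends to convex menus with smooth concave utility. In general, efficient checking is impossible unless $\mathrm{P}=\mathrm{NP}$.

The obstacle is the analyst's ignorance of the initial utility. If she knows it, safety is a matter of linear programming. If she does not, the rivals constrain the belief in a way that depends on the utility, and that dependence can express any integer polynomial inequality. For a bounded number of actions, Property \ref{p5} reduces safety to a finite list of forbidden rank patterns. We have not enumerated that list beyond the two-action case.

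\appendix

\section{Omitted Proofs}

\subsection{Theorem \ref{thm:main} Proof}\label{a:main}

We showed in the text that $a$ fails to be safe if and only if there is a reversal whose belief is supported on at most $m$ states. Three lemmas complete the proof.

\begin{lemma}
Properties \ref{p1} and \ref{p3} are equivalent.
\end{lemma}
\begin{proof}
Fix a finitely supported $\mu$, a rival $b$, and $t$. Let $z_0<\dots<z_r$ list $t$ and all payoffs of all actions on the support of $\mu$. Put $w_i=u(z_i)-u(z_{i-1})$. As $u$ varies, $w$ ranges over all strictly positive vectors. Summation by parts gives
\[
-\E_\mu g_c=\sum_{i=1}^r w_iD_c^\mu(z_{i-1}),\qquad
-\E_\mu g_b^t=\sum_{i=1}^r w_iD_b^\mu(z_{i-1})\one\{z_{i-1}<t\}.
\]
If $a$ is optimal at $\mu$ for no utility, no reversal uses $\mu$. Otherwise, let $W$ be the cone of vectors $w\ge0$ that make the first sum nonnegative for all rivals $c$. It contains a strictly positive vector, so such vectors are dense in it. Thus no reversal uses $(\mu,b,t)$ if and only if the second sum is nonnegative on $W$. By Farkas' lemma, this holds if and only if some nonnegative weights satisfy the inequality in Property \ref{p3} at $z_0,\dots,z_{r-1}$. Both sides of that inequality are constant on each $[z_{i-1},z_i)$ and vanish outside $[z_0,z_r)$.
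\end{proof}

\begin{lemma}
Properties \ref{p1} and \ref{p4} are equivalent.
\end{lemma}
\begin{proof}
Let $a$ be safe, and let $a$ and $b$ both be optimal under $u$ and $\mu$. On a compact interval, any concave $\chi\colon\R\to\R$ agrees with $\phi(y)-Ky$ for some strictly increasing concave $\phi$ and some constant $K$. Since $u(X_a^\mu)$ and $u(X_b^\mu)$ have equal means, safety gives $\E\chi(u(X_a^\mu))\ge\E\chi(u(X_b^\mu))$.

Conversely, suppose $\mu\in P_A(u)\setminus P_A(\phi\circ u)$. Put $\phi_s(y)=(1-s)y+s\phi(y)$ and $u_s=\phi_s\circ u$. Let $s$ be the largest number in $[0,1]$ with $\mu\in P_A(u_s)$, so $s<1$. Expected utilities are affine in the parameter and $A$ is finite. Hence some rival $b$ ties with $a$ under $u_s$ and is strictly better under $u_1$.

The map $\phi_s$ is an increasing concave bijection of $\R$, and $u_1=\chi\circ u_s$ for $\chi=\phi\circ\phi_s^{-1}$. If $s=0$, then $\chi=\phi$ is concave. If $s>0$, then $\chi(z)=[z-(1-s)\phi_s^{-1}(z)]/s$ is concave, because $\phi_s^{-1}$ is convex. So Property \ref{p4} fails under $u_s$ and $\mu$.
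\end{proof}

\begin{lemma}
Properties \ref{p1} and \ref{p5} are equivalent.
\end{lemma}
\begin{proof}
Take a reversal $(u,\mu,b,t)$ whose belief has support $S$, with $|S|\le m$ and $t\in Z$. For $\varepsilon>0$, define the utility $u_\varepsilon(y)=\int_0^ye^{-\varepsilon z}\,du(z)$ and the weights $\mu^\varepsilon_\theta=\mu_\theta e^{\varepsilon a_\theta}$. Whenever $c_\theta\ne a_\theta$,
\[
\mu^\varepsilon_\theta\bigl[u_\varepsilon(c_\theta)-u_\varepsilon(a_\theta)\bigr]
=\mu_\theta\int_{a_\theta}^{c_\theta}e^{-\varepsilon(z-a_\theta)}\,du(z)<\mu_\theta g_c(\theta),
\]
because the integrand is below $1$ above $a_\theta$ and above $1$ below it. So, under $u_\varepsilon$ and $\mu^\varepsilon$, every rival that differs from $a$ on $S$ is strictly worse than $a$. Rounding its payoffs down keeps it strictly worse. For small $\varepsilon$, the first inequality in \eqref{eq:expose} holds by continuity. Thus $\mu^\varepsilon$ and $v=u_\varepsilon|_Z$ show that $(b,S)$ exposes $a$.

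Conversely, suppose \eqref{eq:expose} holds, and normalize $\mu$ to be a belief. On the finite set of all payoffs on $S$, define
\[
u(y)=\begin{cases}v(\lfloor y\rfloor)+\eta\,(y-\lfloor y\rfloor),&y\ge\min Z,\\ v(\min Z)-(\min Z-y)/\eta,&y<\min Z.\end{cases}
\]
For small $\eta>0$ this is strictly increasing, and so extends to a utility that agrees with $v$ on $Z$. Relevant rivals are strictly worse than $a$ for small $\eta$. Any other rival either equals $a$ on $S$ or has expected utility tending to $-\infty$ as $\eta\downarrow0$. So $(u,\mu,b,t)$ is a reversal for small $\eta$.
\end{proof}

\subsection{Theorem \ref{thm:universal} Proof}\label{a:universal}

Write $p=\sum_{M\in I^+}M-\sum_{M\in I^-}M$, where $I^+$ and $I^-$ are lists of monomials with coefficient $1$, and repetitions are allowed. By adding the constant $1$ to both lists, we may assume that each has at least two entries.

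We first build a bipartite graph of \emph{sources} and \emph{sinks}, in which each edge $e$ has a cost $r_e$. Each entry $M=x_{j_1}\cdots x_{j_d}$, with $d\ge0$, gets its own path.
\begin{itemize}
\item If $M\in I^+$, the path has sources $\ell_0,\dots,\ell_d$ and sinks $k_1,\dots,k_d$. For $1\le i\le d$, edge $\ell_{i-1}k_i$ costs $1/x_{j_i}$ and edge $\ell_ik_i$ costs $1$. Its \emph{end} is $\ell_d$.
\item If $M\in I^-$, the path has sinks $k_0,\dots,k_d$ and sources $\ell_1,\dots,\ell_d$. For $1\le i\le d$, edge $\ell_ik_{i-1}$ costs $x_{j_i}$ and edge $\ell_ik_i$ costs $1$. Its \emph{end} is $k_d$.
\end{itemize}
Join the end of every path from $I^+$ to the end of every path from $I^-$ by an edge of cost $1$, called a \emph{bridge}. There are no parallel edges, there are at least two sinks, and each source meets at most one edge whose cost is not $1$. A \emph{flow} is a family of numbers $\lambda_e\ge0$ such that
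\begin{equation}\label{eq:flow}
\sum_{e\ni k}\lambda_e\ge1\ \text{ at each sink }k,\qquad \sum_{e\ni\ell}r_e\lambda_e\le1\ \text{ at each source }\ell .
\end{equation}

\begin{lemma}\label{lem:flow}
For $x\in(0,1)^n$, a flow exists if and only if $p(x)\ge0$.
\end{lemma}
\begin{proof}
Take a flow. On any path, put $s_0=1$ and $s_i=1-\lambda_{\ell_ik_i}$ for $i\ge1$.

On a path from $I^+$, the constraint at $\ell_{i-1}$ gives $\lambda_{\ell_{i-1}k_i}\le x_{j_i}s_{i-1}$, and the constraint at $k_i$ gives $s_i\le\lambda_{\ell_{i-1}k_i}$. So $s_d\le M$, and the bridges at $\ell_d$ carry at most $M$ in total.

On a path from $I^-$, the constraint at $k_{i-1}$ gives $\lambda_{\ell_ik_{i-1}}\ge s_{i-1}$, and the constraint at $\ell_i$ gives $s_i\ge x_{j_i}\lambda_{\ell_ik_{i-1}}$. So $s_d\ge M$, and the bridges at $k_d$ carry at least $M$ in total. Counting the total on all bridges in these two ways gives $p(x)\ge0$.

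Conversely, suppose $p(x)\ge0$. On each path let $M_0=1$ and $M_i=x_{j_1}\cdots x_{j_i}$, and put $1-M_i$ on $\ell_ik_i$. Put $M_i$ on $\ell_{i-1}k_i$ if the path is from $I^+$, and $M_{i-1}$ on $\ell_ik_{i-1}$ if it is from $I^-$. All constraints away from the ends hold with equality. The end of a path from $I^+$ has spare capacity $M$, and the end of a path from $I^-$ falls short by $M$. Let $T$ be the sum of the entries of $I^+$, and put $MM'/T$ on the bridge between $M\in I^+$ and $M'\in I^-$. This supplies each shortfall exactly. It respects each capacity because the entries of $I^-$ sum to at most $T$.
\end{proof}

We now turn the graph into a menu. The states are the sources, the sinks, and one further state $h$.
\begin{itemize}
\item Action $a$ pays $2$ at $h$ and $0$ elsewhere.
\item Action $b$ pays $1$ at $h$ and at every sink. At a source $\ell$, it pays $1-2j$ if $\ell$ meets an edge of cost $1/x_j$, it pays $-2j$ if $\ell$ meets an edge of cost $x_j$, and it pays $-1$ otherwise.
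\item For each edge $e=\ell k$, action $c^e$ agrees with $a$ except at $k$ and $\ell$. At $k$ it pays $1$. At $\ell$ it pays $b_\ell$, $-2j$, or $1-2j$, according as $e$ costs $1$, $1/x_j$, or $x_j$.
\end{itemize}
Normalize $u(0)=0$. Then $u(c^e_\ell)/u(b_\ell)$ is the cost $r_e$ evaluated at $x=x(u)$.

Each $c^e$ passes the pairwise test \eqref{eq:pair}, so any reversal must use $b$. We have $g_b^t\le0$ for $t\le0$, and $g_b^t\le g_b^1$ for $t\ge0$. By Lemma \ref{lem:reversal} and Farkas' lemma, $a$ is therefore safe at $u$ if and only if there are nonnegative weights with
\[
g_b^1\le\lambda_bg_b+\sum_e\lambda_eg_{c^e}\qquad\text{on }\Theta .
\]
At $h$ this reads $0\le\lambda_b[u(1)-u(2)]$, which forces $\lambda_b=0$. Dividing by $u(1)>0$ at a sink, and by $u(b_\ell)<0$ at a source, turns the remaining inequalities into \eqref{eq:flow}. By Lemma \ref{lem:flow}, $a$ is safe at $u$ if and only if $p(x(u))\ge0$.

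It remains to exclude dominance. Every rival beats $a$ at a sink and loses to $a$ at a source. Action $c^e$ beats $b$ at $h$ and loses to it at any sink not on $e$. If edges $e$ and $f$ have different sinks, each of $c^e$ and $c^f$ is the better one at its own sink. If they share a sink, their sources differ, and each action is the better one at the other's source. Finally, the number of states and actions is polynomial in the degree of $p$ and the lengths of the two lists, and all payoffs lie between $-2n$ and $2$. \qed

\subsection{Theorem \ref{thm:complexity} Proof}\label{a:complexity}

We use two published results.
\begin{enumerate}
\item[(a)] \citet{aam}: it is $\exists\R$-complete to decide whether a system of equations of the forms $y=1$, $y+y'=y''$, and $yy'=1$ has a solution with every variable in $[1/2,2]$.
\item[(b)] \citet[Theorem 1]{jpt}, specialized to the cube: let $F$ be an integer polynomial in $n\ge2$ variables, of degree at most $4$, with coefficients at most $H$ in absolute value. If the minimum of $F$ on $[0,1]^n$ is not zero, its absolute value is at least $\bigl(2^{4-n/2}\,4^n\max\{H,6n\}\bigr)^{-n8^n}$.
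\end{enumerate}

\begin{lemma}\label{lem:poly}
From a system as in \textup{(a)} one can compute in polynomial time an integer polynomial $p$ in $n'$ variables, of degree at most $8$ and with polynomially bounded coefficients, with the following property. If the system has no solution, then $p\ge0$ on $[0,1]^{n'}$. If it has a solution, then $p<0$ somewhere on $(0,1/2]^{n'}$.
\end{lemma}
\begin{proof}
We may assume the system has $n\ge2$ variables. Substitute $y_i=(1+3\xi_i)/2$. For each equation, multiply the difference of its two sides by $4$ and square it, and let $F(\xi)$ be the sum of these squares. Then $F$ is a nonnegative integer polynomial of degree at most $4$ with polynomially bounded coefficients. It has a zero in $[0,1]^n$ exactly when the system has a solution. By (b), we can compute a polynomially bounded integer $N\ge2$ such that otherwise $F\ge2^{-2^N}$ on $[0,1]^n$.

For $z\in[0,1]^N$, put $z_0=1$, $e_i=2z_i-z_{i-1}^2$, and
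\[
Q(z)=N\sum_{i=1}^Ne_i^2-z_N^2 .
\]
At $z_i^*=2^{1-2^i}$ every $e_i$ vanishes, so $Q(z^*)<0$. The map $y\mapsto y^2/2$ is $1$-Lipschitz on $[0,1]$, so $|z_i-z_i^*|\le|e_i|/2+|z_{i-1}-z_{i-1}^*|$. Hence $z_N\le z_N^*+\frac12\sum_i|e_i|$, and the Cauchy--Schwarz inequality gives $z_N^2\le2(z_N^*)^2+\frac N2\sum_ie_i^2$. Therefore
\[
Q(z)\ge-2(z_N^*)^2=-2^{3-2^{N+1}}\ge-2^{-2^N}.
\]
Let $n'=n+N$. It follows that $F(\xi)+Q(z)$ is negative somewhere on $[0,1]^{n'}$ if and only if the system has a solution. In that case, by continuity, it is negative somewhere on $(0,1]^{n'}$.

Obtain $p$ from $F+Q$ by substituting $4x_j(1-x_j)$ for the $j$th variable. This map sends $[0,1]$ into $[0,1]$ and $(0,1/2]$ onto $(0,1]$, so $p$ has the required property.
\end{proof}

\noindent\emph{Part \ref{c1}.} Apply Theorem \ref{thm:universal} to the polynomial from Lemma \ref{lem:poly}. This takes polynomial time, since the degree is bounded and the coefficients are polynomially bounded. If the system has no solution, $a$ is safe at every utility.

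If it has a solution, pick $x\in(0,1/2]^{n'}$ with $p(x)<0$. Set $u(y)=y$ for $y\ge-1$, and recursively
\[
u(-2j)=u(1-2j)/x_j,\qquad u(-2j-1)=2u(-2j),\qquad j=1,\dots,n'.
\]
Interpolate linearly, and extend the last segment to the left. Each unit step down from $-1$ at least doubles $|u|$, so the slopes weakly increase to the left and $u$ is concave. Since $x(u)=x$, action $a$ is not safe at $u$. By (a), both problems are $\forall\R$-hard, under the stated restrictions.

For membership in $\forall\R$, note that $a$ is not safe if and only if there is a reversal in which $t$ is one of the payoffs. This is an existential sentence of polynomial length in the belief and in the values of $u$ at the payoffs. For the concave version, add the linear inequalities saying that the slopes between consecutive payoffs are nonincreasing.

\medskip

\noindent\emph{Part \ref{c2}.} In Property \ref{p5} of Theorem \ref{thm:main}, every set $S$ has at most $k$ states, so there are at most $|A|(|\Theta|+1)^k$ pairs $(b,S)$. For each, $|Z|\le2k$, and the relevant rivals round down to at most $(2k)^k$ distinct vectors. Once the points of $Z$ are replaced by their ranks, \eqref{eq:expose} is one of finitely many systems, a collection that depends only on $k$. Their solvability can be tabulated in advance.

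\medskip

\noindent\emph{Part \ref{c3}.} By Lemma \ref{lem:reversal}, it suffices to solve one linear program for each rival $b$ and each payoff $t$: maximize $\E_\mu g_b^t$ over $\mu\in P_A(u)$. Action $a$ is safe at $u$ if and only if none of these programs has a positive value. \qed

\end{document}
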